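# A one-page proof of the Chen–Han congruence for 24-dimensional string manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Han proved that, on a closed string 24-manifold, the signature twisted by $\Lambda^2T$ is congruent modulo 3 to the index of the Rarita–Schwinger operator. We deduce this directly from the index theorem. The congruence is the reduction of an exact identity, and the identity is a linear relation between three explicit vectors in $\mathbb Z^4$. The proof uses neither modular forms nor cobordism theory.

## 1. Introduction

Let $M$ be a smooth closed oriented 24-manifold, and let $T=TM\otimes\mathbb C$ have formal Chern roots $\pm x_1,\dots,\pm x_{12}$. Put

$$
\widehat A=\prod_{j=1}^{12}\frac{x_j/2}{\sinh(x_j/2)},\qquad
\widehat L=\prod_{j=1}^{12}\frac{x_j}{\tanh(x_j/2)} .
$$

For a complex vector bundle $V$ on $M$, put

$$
\widehat A(M,V)=\int_M\widehat A\,\operatorname{ch}V,\qquad
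\operatorname{Sig}(M,V)=\int_M\widehat L\,\operatorname{ch}V .
$$

We omit $V$ when it is the trivial line bundle. Our proof quotes one result.

**Index theorem** (Atiyah–Singer [2]). *The number $\operatorname{Sig}(M,V)$ is the index of the signature operator twisted by $V$. If $M$ is spin, then $\widehat A(M,V)$ is the index of the twisted Dirac operator $(D\otimes V)^+$. In particular, both are integers when $M$ is spin.*

A spin manifold is *string* if its class $p_1/2$ vanishes. We reprove the following theorem.

**Theorem 1** (Chen–Han [3, Theorem 0.1]). *If $M$ is a smooth closed string manifold of dimension 24, then*

$$
\operatorname{Sig}(M,\Lambda^2T)\equiv \operatorname{Ind}\big((D\otimes T)^+\big)\pmod 3 .
$$

### Previous proofs

I know of two approaches.

* **Modular forms.** Chen and Han [3] combine three congruences. One comes from the modularity of the Witten genus. The other two come from two pairs of level 2 modular forms in the family of Liu and Wang [6], by comparing Fourier expansions at the two cusps. Wu and Wang [8] recently extended this method to the whole two-parameter family and to dimensions up to 28, recovering the comparisons in [3]. They note that the method needs only a spin structure and the rational vanishing of $p_1$.

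* **String cobordism.** Han and Huang [4] find an integral basis of $\Omega^{\mathrm{String}}_{24}$. They use homotopy-theoretic results of Gorbounov–Mahowald and of Mahowald–Hopkins [7], and they construct a suitable Cayley plane bundle. Evaluation on this basis gives $96\mid\operatorname{Sig}(M,\Lambda^2T)$. Theorem 1 then follows from the divisibility $24\mid\widehat A(M,T)$ of Mahowald–Hopkins and Teichner.

### What is new

We give a direct, elementary proof of an exact formula that contains Theorem 1.

**Theorem 2.** *Let $M$ be a smooth closed oriented 24-manifold with $p_1(M)=0$ in $H^4(M;\mathbb Q)$. Then*

$$
\operatorname{Sig}(M,\Lambda^2T)=276\operatorname{Sig}(M)+2^{12}\Big(49\,\widehat A(M,T)-197736\,\widehat A(M)\Big).\tag{1}
$$

**Proof of Theorem 1 from Theorem 2.** A string manifold is spin and has $p_1=0$. So (1) holds, and the four characteristic numbers in it are integers. Now reduce modulo 3, using $276\equiv197736\equiv0$ and $2^{12}\equiv49\equiv1$. ∎

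I have not seen (1) stated, but it is implicit in earlier work. It can be extracted by linear algebra from the values computed in [4], which is how I found it. The contribution here is the proof in Section 2, which uses no result of [3], [4], [7] or [8].

The technique is classical. We write multiplicative classes as exponentials of power sums (see [5]) and compare coefficients, in the spirit of the 12-dimensional cancellation formula of Alvarez-Gaumé and Witten [1].

## 2. Proof of Theorem 2

Write $\operatorname{ch}T=24+t$, where

$$
t=t_1+\dots+t_6,\qquad t_k=\frac{2}{(2k)!}\sum_j x_j^{2k}\in H^{4k}(M;\mathbb Q).
$$

By hypothesis, $t_1=p_1(M)=0$. Every class below is a polynomial in $t_2,\dots,t_6$, so it has no component of degree 4. Components of degree 20 therefore never contribute to the top degree of a product. We omit them from the explicit expansions.

**Step 1: three expansions.** Put $\lambda=\operatorname{ch}\Lambda^2T-276$. We have

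$$
2\operatorname{ch}\Lambda^2T=(\operatorname{ch}T)^2-\sum_j\big(e^{2x_j}+e^{-2x_j}\big)=(24+t)^2-24-\sum_k4^kt_k .
$$

Hence $\lambda=\frac12t^2+\sum_k(24-2^{2k-1})t_k$, that is,

$$
\lambda=16t_2-8t_3+\big(\tfrac12t_2^2-104t_4\big)+\big(t_2t_4+\tfrac12t_3^2-2024t_6\big).\tag{2}
$$

The function $f(x)=\dfrac{x/2}{\sinh(x/2)}$ satisfies

$$
\log f(x)=-\sum_{k\ge1}\frac{B_{2k}}{4k}\cdot\frac{2x^{2k}}{(2k)!}.
$$

The Bernoulli numbers we need are $B_4=B_8=-\frac1{30}$, $B_6=\frac1{42}$ and $B_{12}=-\frac{691}{2730}$. Thus

$$
\widehat A=\exp\Big(\frac{t_2}{240}-\frac{t_3}{504}+\frac{t_4}{480}+\frac{691\,t_6}{65520}\Big).\tag{3}
$$

Put $\ell=2^{-12}\widehat L$. Since $(x/2)/\tanh(x/2)=f(x)^2/f(2x)$, we obtain $\ell$ from (3) by multiplying each $t_k$ by $2-4^k$. Up to degree 16, this gives

$$
\ell=1-\frac{14\,t_2}{240}+\frac{62\,t_3}{504}+\Big(\frac{14^2\,t_2^2}{2\cdot240^2}-\frac{254\,t_4}{480}\Big)+\cdots.\tag{4}
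$$

No more terms are needed for the product $\ell\lambda$, because $\lambda$ starts in degree 8.

**Step 2: three integrals.** There are only four monomials of degree 24 in $t_2,\dots,t_6$. Normalize their integrals as

$$
a=\int_Mt_6,\qquad b=\int_M\frac{t_2t_4}{480},\qquad c=\int_M\frac{t_3^2}{504},\qquad d=\int_M\frac{t_2^3}{2\cdot240^2}.
$$

From (2), (3) and (4) we read off

$$
\begin{aligned}
\int_M\widehat A&=\frac{691\,a}{65520}+\frac b{240}+\frac c{1008}+\frac d{720},\\
\int_M\widehat A\,t&=a+(2+1)\,b-c+d,\\
\int_M\ell\lambda&=-2024\,a+(480+28\cdot104-16\cdot254)\,b\\
&\qquad+(252-8\cdot62)\,c+(16\cdot14^2-14\cdot240)\,d .
\end{aligned}
$$

So the coefficients are as follows.

$$
\begin{array}{r|rrrr}
 & a & b & c & d\\ \hline
65520\int_M\widehat A & 691 & 273 & 65 & 91\\
\int_M\widehat A\,t & 1 & 3 & -1 & 1\\
\int_M\ell\lambda & -2024 & -672 & -244 & -224
\end{array}
$$

The third row is 49 times the second minus 3 times the first. Therefore

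$$
2^{-12}\big(\operatorname{Sig}(M,\Lambda^2T)-276\operatorname{Sig}(M)\big)
=49\big(\widehat A(M,T)-24\widehat A(M)\big)-196560\,\widehat A(M).\tag{5}
$$

Since $49\cdot24+196560=197736$, this is (1). ∎

## 3. Complements

Theorems 1 and 2 are now proved, and neither depends on this section.

### 3.1. Where the constants come from

The number 276 is the rank of $\Lambda^2T$. The other constants in (5) are explained by a cancellation involving the normalized spinor character $s=\prod_j\cosh(x_j/2)=\ell/\widehat A$. By (3) and (4),

$$
s-1=-\frac{t_2}{16}+\frac{t_3}{8}+\Big(\frac{t_2^2}{512}-\frac{17\,t_4}{32}\Big)+\cdots .
$$

Multiplying by (2), and again omitting degree 20, we find

$$
(s-1)\lambda=-t_2^2-t_3^2+\Big(\frac{13}2-\frac{17}2\Big)t_2t_4+\Big(\frac1{32}-\frac1{32}\Big)t_2^3=-t^2 .
$$

Hence $\int_M\ell\lambda=\int_M\widehat A\,(\lambda-t^2)$.

For the virtual bundle $E=T-24$ we have $\operatorname{ch}S^2E=\frac12\big(t^2+\sum_k4^kt_k\big)$, so $\lambda-t^2=\operatorname{ch}(24E-S^2E)$. The first coefficients of the Witten genus $\sum_n w_nq^n$ are

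$$
w_0=\widehat A(M),\qquad w_1=\widehat A(M,E),\qquad w_2=\widehat A(M,S^2E+E).
$$

Thus the left side of (5) equals $25w_1-w_2$, and (5) is equivalent to

$$
w_2+24w_1=196560\,w_0 .
$$

This is the familiar relation between the first three coefficients of a modular form of weight 12 for $SL_2(\mathbb Z)$ (compare [5] and [3, Lemma 2.1]). Here it is a consequence of the proof rather than an input.

### 3.2. A sharp congruence

Mahowald and Hopkins [7] (see also [4, Theorem 1]) showed that, as $M$ ranges over closed string 24-manifolds, the pair $\big(\widehat A(M),\widehat A(M,T)\big)$ takes exactly the values in $\mathbb Z\times24\mathbb Z$. Combining this with (1) gives the following.

**Corollary 3.** *Every smooth closed string 24-manifold satisfies*

$$
\operatorname{Sig}(M,\Lambda^2T)\equiv276\operatorname{Sig}(M)\pmod{2^{15}\cdot3\cdot7},
$$

*and no larger modulus works for all such manifolds.*

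*Proof.* By (1), the difference of the two sides is

$$
2^{15}\cdot3\cdot7\cdot\Big(7\cdot\frac{\widehat A(M,T)}{24}-1177\,\widehat A(M)\Big).
$$

Since $\gcd(7,1177)=1$, the set of values of the last factor is exactly $\mathbb Z$. ∎

In particular $3\mid\operatorname{Sig}(M,\Lambda^2T)$, which is [3, Corollary 0.1].

### 3.3. A numerical check

Let $M$ be the product of three copies of the Milnor–Kervaire manifold $M_0^8$. The computations in [3, Section 3] give $\widehat A(M)=-1$, $\widehat A(M,T)=-744$, $\operatorname{Sig}(M)=224^3$ and

$$
\operatorname{Sig}(M,\Lambda^2T)=3\cdot6272\cdot224^2+3\cdot2048^2\cdot224=3\,762\,683\,904 .
$$

The right side of (1) is $276\cdot224^3+2^{12}\cdot161280=3\,762\,683\,904$, in agreement.
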